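# Open localic groupoids and firm quantale modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quijano and Resende described the actions, sheaves and bi-actions of an étale-covered groupoid by modules over the quantale of its étale cover. We obtain such descriptions for every open localic groupoid $G$, using only its own quantale $\mathcal O(G)$. The condition that replaces unitality of a module is firmness. We also characterize Hilsum–Skandalis maps, and we prove that two open localic groupoids are Morita equivalent if and only if their categories of firm modules are equivalent as ordinary categories.

## 1. Introduction

Let $G$ be an open localic groupoid. The frame of its locale of arrows is an involutive quantale $Q=\mathcal O(G)$, which has a unit only when $G$ is étale. The quantales that arise in this way are axiomatized in [PR]. Every $G$-locale is a $Q$-module, and the problem is to recover the geometry from the modules.

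### Previous results

* For **étale** groupoids, Resende identified $G$-locales with the unital $Q$-modules that are frames and satisfy an anchor condition. He also identified $G$-sheaves with complete Hilbert $Q$-modules [R12]. Bi-actions are treated in [R15], and Hilsum–Skandalis maps and Morita equivalence in [QR2].
* Quijano and Resende [QR] extended the results on actions, sheaves and bi-actions to **étale-covered** groupoids. These come with a suitable epimorphism $\widehat G\to G$ from an étale groupoid with the same objects. Their description uses $\mathcal O(\widehat G)$-modules satisfying a descent condition. They remark that the étale results "do not seem to work for arbitrary open groupoids", and they leave Hilsum–Skandalis maps and Morita equivalence untreated.
* For **arbitrary open** groupoids, Quijano [Q] described by modules the principal bundles whose anchor map is an open surjection.

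I know of no earlier description by quantale modules of all actions, or all sheaves, of an arbitrary open groupoid.

### New results

Throughout, $G$ and $H$ are arbitrary open localic groupoids. Their quantales are $Q$ and $R$, and the frames of $G_0$ and $H_0$ are $B$ and $C$.

A left $Q$-module is a sup-lattice $M$ with an associative action of $Q$ that preserves joins in each variable. It is **firm** if the action induces an isomorphism $Q\otimes_QM\to M$. A bimodule is firm if it is firm on both sides.

A **$Q$-locale** is a frame $X$ with a firm left $Q$-module structure such that
$$(a'1_Q\wedge a)x=a'1_X\wedge ax\qquad(a,a'\in Q,\ x\in X).\tag{A}$$
A morphism of $Q$-locales is a map of locales whose inverse image is a module homomorphism. If $Q$ is unital, firm means unital, and this is the definition of [R12].

**Theorem 1 (actions).** *The category of $G$-locales is isomorphic to the category of $Q$-locales.*

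A **complete Hilbert $Q$-module** is a left module $X$ with a pairing $\langle-,-\rangle:X\times X\to Q$ such that:

* the pairing is a module homomorphism in the first variable;
* $\langle x,y\rangle=\langle y,x\rangle^*$;
* there is a subset $\Gamma\subseteq X$, called a basis, with $x=\bigvee_{s\in\Gamma}\langle x,s\rangle s$ for all $x$.

A *map* of such modules is a homomorphism $\psi$ whose right adjoint $\psi_*$ satisfies $\langle\psi x,y\rangle=\langle x,\psi_*y\rangle$.

**Theorem 2 (sheaves).** *The topos of $G$-sheaves is isomorphic to the category of complete Hilbert $Q$-modules and their maps.*

A **$Q$-$R$-bilocale** is a bimodule that is a left $Q$-locale and a right $R$-locale.

**Theorem 3 (bi-actions).** *The bicategory of open localic groupoids and bi-actions is biequivalent to the bicategory of groupoid quantales and bilocales, where composition is the tensor product of bimodules.*

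A $Q$-locale $X$ is a $B$-module in a canonical way (§3). For $x,y\in X$ and $a\in Q$, write $[x,y]\le a$ to mean:
$$a'\otimes y'\le a\otimes 1\ \text{ in } Q\otimes_BX\quad\text{whenever } y'\le y\text{ and }a'y'\le x.$$
Let $\varepsilon:Q\to B$ be the inverse image of the unit map.

**Theorem 4 (Hilsum–Skandalis maps).** *A $G$-locale $X$ is a principal bundle over $X/G$ if and only if*
$$\varepsilon(a)1_X=\bigvee\{x:[x,x]\le a\}\qquad\text{for all }a\in Q.\tag{P}$$
*A $Q$-$R$-bilocale is a principal $G$-bundle over $H_0$, and so represents a Hilsum–Skandalis map, if and only if (P) holds and $b'\mapsto1_Xb'$ is a bijection from $C$ onto $\{x:1_Qx=x\}$.*

**Theorem 5 (Morita equivalence).** *The following are equivalent.*

* *(a) $G$ and $H$ are Morita equivalent, that is, there is a biprincipal $G$-$H$-bibundle.*
* *(b) There are firm bimodules ${}_QP_R$ and ${}_RP'_Q$ with bimodule isomorphisms $P\otimes_RP'\cong Q$ and $P'\otimes_QP\cong R$.*
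* *(c) The categories of firm left $Q$-modules and firm left $R$-modules are equivalent.*

*Moreover, every $P$ as in (b) is the frame of a biprincipal bibundle, with the induced bimodule structure.*

Theorems 1–3 remove the étale cover from both the hypotheses and the statements of the three main results of [QR]. Theorems 4 and 5 treat the questions left aside there.

Conditions (b) and (c) involve no involution, inner product or frame condition. To my knowledge Theorem 5 is new even for étale groupoids. In that case it shows that Morita equivalence in the sense of [QR2] is the same relation as equivalence of module categories [BV], although the two theories are contrasted in the introduction of [QR2]. It also implies that a Grothendieck topos is determined by its ordinary category of internal sup-lattices (Corollary 7.4).

**Sources of ideas.** Proposition 3.1 adapts to sup-lattices the relation between comodules over coseparable corings and firm modules [BKW, BöV, BG]. Comodules in sup-lattices are used for groupoid actions in [DS]. The density argument in §6 is modelled on the localic closed subgroup theorem [IKPR, J]. The implication (c)⇒(b) is the usual Eilenberg–Watts argument.

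## 2. Preliminaries

We use the same letter for a locale and its frame. We need the following standard facts [JT].

* **(L1)** The frame of $X\times_ZY$ is $X\otimes_ZY$. Its elements are joins of rectangles $x\otimes y$.
* **(L2)** A map $\varphi$ is open if and only if $\varphi^*$ has a left adjoint $\varphi_!$ satisfying the Frobenius law $\varphi_!(x\wedge\varphi^*y)=\varphi_!x\wedge y$. Equivalently, $\varphi^*$ preserves all meets and Heyting implication. Open maps and open surjections are stable under composition and pullback.
* **(L3)** An open surjection is the coequalizer of its kernel pair.
* **(L4)** A map is a local homeomorphism if and only if it and its diagonal are open.

### Generalized points

A *point* of $X$ means a map $\xi:T\to X$ from an arbitrary locale $T$. We write $\xi\vDash x$ if $\xi^*x=1$.

A statement holds *locally* if it holds after restriction along each member of a jointly surjective family of open maps $T_i\to T$. Witnesses for existential statements may depend on $i$. We use the following rules.

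1. $x\le y$ if and only if every point of $x$ is a point of $y$.
2. The statements $\xi\vDash x$ and $\xi=\eta$ hold if they hold locally.
3. $\xi\vDash\bigvee x_j$ if and only if locally $\xi\vDash x_j$ for some $j$.
4. For $\varphi$ open, $\eta\vDash\varphi_!x$ if and only if locally $\eta=\varphi\xi$ for some $\xi\vDash x$.
5. A monomorphism through which every point locally factors is an isomorphism.

Rules 1–3 are immediate. Rule 4 follows by pulling back the open surjection from the open sublocale $x$ to $\varphi_!x$. Rule 5 follows from (L3), since a monomorphism through which a regular epimorphism factors is invertible.

### Groupoids

We follow the conventions of [QR]. The structure maps are $d,r,u,m$, and $gh$ is defined when $r(g)=d(h)$.

A $G$-locale has an anchor $p:X\to G_0$ and an action $\mathfrak a:G_1\times_{G_0}X\to X$. Here $g\xi$ is defined when $r(g)=p(\xi)$, and $p(g\xi)=d(g)$. It is a *$G$-sheaf* if $p$ is a local homeomorphism.

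The automorphism $(g,\xi)\mapsto(g^{-1},g\xi)$ turns $\mathfrak a$ into the projection $\pi_2$, so $\mathfrak a$ is an open surjection. The associated module is given by $ax=\mathfrak a_!(a\otimes x)$. Thus the points of $ax$ are those locally of the form $g\xi$ with $g\vDash a$ and $\xi\vDash x$. The case $X=G_1$ gives the product of $Q$.

The quantale $Q$ is a $B$-bimodule, with $ba=d^*b\wedge a$ and $ab=a\wedge r^*b$. The product induces a $B$-bimodule map $Q\otimes_BQ\to Q$. Put $\Delta=m^*$ and $\varepsilon=u^*$. These are frame homomorphisms and $B$-bimodule maps, and $\Delta$ is coassociative with counit $\varepsilon$.

We write $\Delta a=a_{(1)}\otimes a_{(2)}$, suppressing a join. Since $m$ is an open surjection,
$$a_{(1)}a_{(2)}=a,\qquad a\otimes a'\le\Delta(aa').\tag{2.1}$$
We also have
$$\Delta(aa')=aa'_{(1)}\otimes a'_{(2)}=a_{(1)}\otimes a_{(2)}a'.\tag{2.2}$$
Indeed, a composable pair $(g,h)$ is a point of these three opens when, respectively, locally

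* $gh=kk'$ with $k\vDash a$ and $k'\vDash a'$;
* $g=kl$ with $k\vDash a$ and $lh\vDash a'$;
* $h=l'k'$ with $gl'\vDash a$ and $k'\vDash a'$.

These conditions are equivalent, by taking $l=k^{-1}g$ and $l'=hk'^{-1}$.

**Lemma 2.1.** *For a $G$-locale $X$, the coequalizer $\kappa:X\to X/G$ of $\mathfrak a$ and $\pi_2$ is an open surjection, and $\kappa^*\kappa_!x=1_Qx$.*

*Proof.* The frame of $X/G$ consists of the invariant opens, those with $\mathfrak a^*x=\pi_2^*x$. By (L2) these are closed under meets and implication, so $\kappa$ is open. The description of the points of $1_Qx$ shows that it is the least invariant open above $x$. ∎

All statements about left actions have mirror images for right actions, which we use freely.

## 3. Actions

A **comodule** is a unital $B$-module $M$ with a $B$-module homomorphism $\delta:M\to Q\otimes_BM$ such that
$$(\varepsilon\otimes1)\delta=\mathrm{id},\qquad(\Delta\otimes1)\delta=(1\otimes\delta)\delta.$$

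**Proposition 3.1.** *The categories of firm left $Q$-modules and of comodules are isomorphic, by an isomorphism that preserves underlying sup-lattices and maps. The structures are related by*
$$b(ax)=(ba)x,\qquad\delta(ax)=a_{(1)}\otimes a_{(2)}x.\tag{3.1}$$
*The action induces a map $\alpha:Q\otimes_BM\to M$, and $\alpha$ is left adjoint to $\delta$. In particular,*
$$\delta x=\bigvee\{a\otimes y:ay\le x\},\qquad\varepsilon(a)x\le ax.\tag{3.2}$$

*Proof.* Let $M$ be firm. Every element of $M$ is a join of elements $ax$, so identities between join-preserving maps can be checked on these.

The expression $(ba)x$ is $Q$-balanced in $(a,x)$. Hence the first formula in (3.1) defines a unital $B$-action on $M\cong Q\otimes_QM$. Checking on $x=a'y$ gives $(ab)x=a(bx)$, so $\alpha$ is defined.

By (2.2), the expression $a_{(1)}\otimes a_{(2)}x$ is also $Q$-balanced, so it defines $\delta$. The comodule axioms follow from the corresponding properties of $\Delta$.

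By (2.1) we have $\alpha\delta=\mathrm{id}$ and
$$\delta\alpha(a\otimes a'y)=(aa')_{(1)}\otimes(aa')_{(2)}y\ \ge\ a\otimes a'y.$$
Thus $\alpha\dashv\delta$, which gives the first part of (3.2). Applying $\varepsilon\otimes1$ to $a\otimes x\le\delta(ax)$ gives the second.

Write $\delta x=\bigvee_if_i\otimes x_i$. Checking on $x=a'y$ and using (2.2), we find $\delta(ax)=\bigvee_iaf_i\otimes x_i$. Hence
$$ax=\bigvee_i\varepsilon(af_i)x_i.\tag{3.3}$$
By (3.1), homomorphisms of firm modules are $B$-linear and commute with $\delta$. By (3.3), comodule homomorphisms between firm modules are $Q$-linear.

Conversely, let $M$ be a comodule, and define $ax$ by (3.3). This preserves joins in each variable and satisfies $(ba)x=b(ax)$ and $(ab)x=a(bx)$. Coassociativity, the counit laws, (2.1) and (2.2) give
$$\delta(ax)=\bigvee_i\varepsilon(af_{i(1)})f_{i(2)}\otimes x_i=\bigvee_iaf_i\otimes x_i,$$
$$a_{(1)}\otimes a_{(2)}x=\bigvee_ia_{(1)}\varepsilon(a_{(2)}f_i)\otimes x_i=\bigvee_iaf_i\otimes x_i,$$
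$$\bigvee_if_ix_i=\bigvee_i\varepsilon(f_{i(1)}f_{i(2)})x_i=x.$$
The first line shows that the action is associative. The first two lines give the second formula in (3.1).

By the third line, every element of $M$ is a join of elements $a'y$. In $Q\otimes_QM$ we have $ab\otimes a'y=a(ba')\otimes y=a\otimes b(a'y)$. So there is a canonical map $Q\otimes_BM\to Q\otimes_QM$. Let $\sigma$ be its composite with $\delta$.

The third line says that $\sigma$ is a section of the action map. Also $\sigma(ax)=a_{(1)}\otimes a_{(2)}x=a\otimes x$ in $Q\otimes_QM$. So $M$ is firm. By (3.1) and (3.3), the two constructions are mutually inverse. ∎

In particular $Q$ is firm, since it is the module associated with the comodule $(Q,\Delta)$.

**Proof of Theorem 1.** Let $X$ be a frame. A map $p:X\to G_0$ is the same as a unital $B$-action satisfying
$$bx=b1_X\wedge x,\tag{A$'$}$$
the correspondence being $p^*b=b1_X$.

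Given $p$, an action $\mathfrak a$ is the same as a comodule structure $\delta=\mathfrak a^*$ that preserves finite meets. Here $B$-linearity of $\delta$ expresses $p(g\xi)=d(g)$, and the other two axioms express the unit and associative laws.

By Proposition 3.1 every comodule structure is a right adjoint, so it preserves meets automatically. Hence $G$-locale structures on $X$ correspond bijectively to firm module structures satisfying (A′). Since $\alpha\dashv\mathfrak a^*$, the module structure is the usual one.

Next, (A) is equivalent to (A′). The elements $a'1_Q$ are exactly the elements $d^*b$, with $b=d_!a'$. Since $1_X=1_Q1_X$, we then have $a'1_X=b1_X$. So (A) is (A′) for elements of the form $ax$. These generate $X$ under joins, and $X$ is a frame.

Finally, a map $\varphi$ is equivariant if and only if $\varphi^*$ is a comodule homomorphism. By Proposition 3.1 this holds if and only if $\varphi^*$ is $Q$-linear. ∎

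**Example 3.2 (groupoids without étale covers).** Let $G$ be the pair groupoid of $[0,1]$. An étale groupoid over $[0,1]$ is spatial. If it mapped epimorphically to $G$, some arrow would lie over the closed point $(0,\frac12)$. A local bisection through that arrow would give a homeomorphism between open subsets of $[0,1]$ carrying $0$ to $\frac12$, which is impossible. (The pair-groupoid example in §3.2 of the arXiv version of [QR] therefore needs an additional hypothesis.)

An étale cover of a localic group is a discrete group, so an étale-covered localic group is spatial. Non-spatial localic groups exist [IKPR]. Our theorems apply to all these groupoids.

**Example 3.3 (firmness cannot be weakened to $QX=X$).** Let $G=(\mathbb R,+)$, and let $X$ be the topology of $\mathbb Q$, with $U\cdot V=(U+V)\cap\mathbb Q$. This module is a frame, satisfies (A), and is generated under joins by the elements $U\cdot V$. It does not come from an action, since the image of the point $(\sqrt2,0)$ would be a rational number arbitrarily close to $\sqrt2$.

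## 4. Sheaves

We prove Theorem 2 in four steps.

**Step 1: a sheaf is a complete Hilbert module.** Let $X$ be a $G$-sheaf. The projection $\pi_1:G_1\times_{G_0}X\to G_1$ is open. Define the *canonical pairing* by
$$\langle x,y\rangle=\pi_{1!}\bigl(\delta x\wedge(1\otimes y)\bigr).$$
It preserves joins in each variable. We have $g\vDash\langle x,y\rangle$ if and only if locally there is $\eta\vDash y$ with $g\eta\vDash x$. This gives $\langle x,y\rangle=\langle y,x\rangle^*$.

Also, $g\vDash\langle ax,y\rangle$ if and only if locally there are $h\vDash a$ and $\eta\vDash y$ with $h^{-1}g\eta\vDash x$. So $\langle ax,y\rangle=a\langle x,y\rangle$.

Call $s\in X$ a *section* if the restriction of $p$ to $s$ is a monomorphism. Let $s$ be a section. A point of $\langle x,s\rangle s$ is locally $g\eta$, where $\eta\vDash s$ and $g\eta'\vDash x$ for some $\eta'\vDash s$. Since $p\eta=r(g)=p\eta'$, we have $\eta=\eta'$. Therefore
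$$x\wedge s\le\langle x,s\rangle s\le x,\tag{4.1}$$
where the first inequality comes from unit arrows. The sections cover $X$, so they form a basis.

**Step 2: a complete Hilbert module is a sheaf.** Let $X$ have basis $\Gamma$. Define homomorphisms
$$\iota:X\to Q^\Gamma,\quad \iota x=(\langle x,s\rangle)_s,\qquad\rho:Q^\Gamma\to X,\quad\rho((a_s)_s)=\bigvee_sa_ss.$$
Then $\rho\iota=\mathrm{id}$. Direct sums and retracts of firm modules are firm, so $X$ is firm.

By monotonicity, $x\wedge y=\rho(\iota x\wedge\iota y)$. The right side preserves joins in $x$, and it is $B$-linear in $x$ by Proposition 3.1. So $X$ is a frame satisfying (A′). By Theorem 1 it is a $G$-locale.

Put $a_s=\langle x,s\rangle$, so that $\langle x,x\rangle=\bigvee_sa_sa_s^*$. In $Q$ we have $\varepsilon(aa^*)a=a$, because $u(dg)=gg^{-1}$. Since $x=\bigvee_s a_ss$, it follows that
$$\varepsilon(\langle x,x\rangle)\,x=x.\tag{4.2}$$
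The map $\varsigma(x)=\varepsilon(\langle x,1\rangle)$ is $B$-linear, so $\varsigma p^*b\le b$. By (4.2), $x\le p^*\varsigma x$. Thus $p$ is open and $p_!=\varsigma$. Equation (4.2) also gives $p_!x\le\varepsilon(\langle x,x\rangle)$, whence
$$p_!x=\varepsilon(\langle x,x\rangle).\tag{4.3}$$

If $s\in\Gamma$ and $x\le s$, then (3.2) and (4.3) give
$$x\le(p_!x)s\le\langle x,x\rangle s\le\langle x,s\rangle s\le x.$$
So $x=p^*p_!x\wedge s$. Hence $p$ restricts to an embedding on $s$, and $s$ is a section.

Let $G$ act diagonally on $X\times_{G_0}X$, and put $D=\bigvee_{s\in\Gamma}1_Q(s\otimes s)$. Every point of $D$ lies on the diagonal, because each $s$ is a section. Conversely, $1_X=\bigvee_s\langle1,s\rangle s$, so every point of $X$ is locally $g\eta$ with $\eta\vDash s$ for some $s\in\Gamma$. Hence the diagonal is the open sublocale $D$. By (L4), $X$ is a sheaf.

**Step 3: the given pairing is the canonical one.** Consider any complete Hilbert structure on the module $X$. Let $s$ satisfy $\langle x,s\rangle s\le x$ for all $x$. We claim that
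$$\langle x,s\rangle=\max\{a\in Q:\ a\,p_!(s)=a,\ as\le x\}.\tag{4.4}$$
The left side belongs to this set, because $s=p_!(s)s$. If $a$ belongs to the set, then (4.3) and the mirror image of (3.2) give
$$a=a\,\varepsilon(\langle s,s\rangle)\le a\langle s,s\rangle=\langle as,s\rangle\le\langle x,s\rangle.$$
This proves the claim.

For $s\in\Gamma$, formula (4.4) applies to the given pairing. By (4.1) it also applies to the canonical pairing. So the two agree on $X\times\Gamma$. They agree everywhere because $\Gamma$ generates $X$.

**Step 4: morphisms.** An equivariant map $\varphi:X\to Y$ of sheaves is a local homeomorphism, hence open. Rule 4 shows that $\varphi_!$ is $Q$-linear. Both $g\vDash\langle\varphi_!x,y\rangle$ and $g\vDash\langle x,\varphi^*y\rangle$ say that locally there is $\xi\vDash x$ with $g^{-1}\varphi(\xi)\vDash y$. So $\varphi_!$ is a map of Hilbert modules.

Conversely, let $\psi:X\to Y$ be a map of Hilbert modules. Then $\psi_*y=\bigvee_{s\in\Gamma}\langle y,\psi s\rangle s$, so $\psi_*$ is a module homomorphism. It preserves meets because it is a right adjoint. By Theorem 1, $\psi_*=\varphi^*$ for a unique equivariant map $\varphi$, and then $\psi=\varphi_!$. ∎

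For any involutive quantale, the category of complete Hilbert modules and maps is equivalent to the category of quantale-valued sets [R12, §4]. So the topos of $G$-sheaves is equivalent to the category of $\mathcal O(G)$-sets for every open $G$. This extends the main theorem of [R12] from étendues to all Grothendieck toposes.

## 5. Bi-actions

A bi-action, or $G$-$H$-bilocale, is a locale with a left $G$-action with anchor $p$ and a right $H$-action with anchor $q$, such that
$$q(g\xi)=q(\xi),\qquad p(\xi h)=p(\xi),\qquad(g\xi)h=g(\xi h).$$
We prove Theorem 3 by comparing hom-categories, composition and coherence maps.

**Hom-categories.** A bi-action satisfies $(ax)c=a(xc)$ for $a\in Q$ and $c\in R$, by rule 4.

Conversely, let $X$ be a $Q$-$R$-bilocale. Theorem 1 gives two actions, with inverse images $\delta$ and $\delta'$. For $b'\in C$, the map $x\mapsto xb'$ is $Q$-linear, as one checks on elements $xc$. It therefore commutes with $\delta$, so $\delta(1b')=1\otimes1b'$. This says that $q(g\xi)=q(\xi)$. Similarly $p(\xi h)=p(\xi)$.

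By (3.1), both $(\delta\otimes1)\delta'$ and $(1\otimes\delta')\delta$ send $axc$ to $a_{(1)}\otimes a_{(2)}xc_{(1)}\otimes c_{(2)}$. So the two actions commute. Morphisms correspond by Theorem 1.

**Composition.** Let $X$ be a $G$-$H$-bilocale and $Y$ an $H$-$K$-bilocale. Let $H$ act on $Z=X\times_{H_0}Y$ by $h(\xi,\eta)=(\xi h^{-1},h\eta)$. The composite bilocale is $X\otimes_HY=Z/H$, with the actions that make $\kappa:Z\to Z/H$ equivariant. Such actions are unique because $\kappa$ is an open surjection.

The map $\kappa$ is also the coequalizer of the open maps
$$\varphi(\xi,h,\eta)=(\xi h,\eta),\qquad\psi(\xi,h,\eta)=(\xi,h\eta).$$
So $\kappa^*$ is the equalizer of the meet-preserving maps $\varphi^*$ and $\psi^*$. Passing to left adjoints, $\kappa_!$ is the coequalizer in sup-lattices of $\varphi_!$ and $\psi_!$. These send $x\otimes c\otimes y$ to $xc\otimes y$ and $x\otimes cy$.

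As in Proposition 3.1, $R$-balanced maps are $C$-balanced. Hence the frame of $Z/H$ is $X\otimes_RY$, and $\kappa_!$ is the canonical surjection.

The bimodule $X\otimes_RY$ is firm, by associativity of tensor products. The anchor $p$ induces $\bar p:Z/H\to G_0$, and the Frobenius law gives
$$b\,\kappa_!z=\kappa_!(\kappa^*\bar p^*b\wedge z)=\bar p^*b\wedge\kappa_!z.$$
So (A′) holds, and likewise on the right. Thus $X\otimes_RY$ is a bilocale.

The map $\kappa^*\kappa_!:z\mapsto1_Rz$ is a bimodule homomorphism, because the actions of $G$ and $K$ on $Z$ commute with that of $H$. Since $\kappa_!$ is a surjective bimodule homomorphism, $\kappa^*$ is a bimodule homomorphism too. By Theorem 1, $\kappa$ is equivariant. So the bilocale $X\otimes_RY$ is $X\otimes_HY$.

**Two-cells and coherence.** Let $\lambda:X\to X'$ and $\nu:Y\to Y'$ be maps of bilocales. They induce a map $\chi$ with $\chi\kappa=\kappa'(\lambda\times\nu)$. Since $\lambda\times\nu$ is $H$-equivariant,
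$$\kappa^*\chi^*\kappa'_!z=(\lambda\times\nu)^*(1_Rz)=1_R(\lambda\times\nu)^*z=\kappa^*\kappa_!(\lambda\times\nu)^*z.$$
Hence $\chi^*=\lambda^*\otimes_R\nu^*$.

The geometric unitors and associator are induced on quotients by the action maps and by the identity of the triple fibre product. Their direct images are therefore the usual isomorphisms $a\otimes x\mapsto ax$, $x\otimes c\mapsto xc$ and $(x\otimes y)\otimes w\mapsto x\otimes(y\otimes w)$.

So $G\mapsto\mathcal O(G)$ is a homomorphism of bicategories and an isomorphism on hom-categories. It is essentially surjective by the definition of a groupoid quantale. ∎

## 6. Principal bundles

An invariant map $X\to M$ from a $G$-locale is a *principal bundle* if it is an open surjection and
$$G_1\times_{G_0}X\to X\times_MX,\qquad(g,\xi)\mapsto(g\xi,\xi),$$
is an isomorphism. By (L3), this forces the induced map $X/G\to M$ to be an isomorphism. So the second assertion of Theorem 4 follows from the first and Lemma 2.1.

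**Proof of the first assertion.** Put $E=X\times_{X/G}X$, and let $\theta:G_1\times_{G_0}X\to E$ be the map above. By Lemma 2.1, we must show that $\theta$ is an isomorphism if and only if (P) holds.

By (3.2), $[x,y]\le a$ means $\theta^*(x\otimes y)\le a\otimes1$. In terms of points, it says that $\eta\vDash y$ and $g\eta\vDash x$ together imply $g\vDash a$. Taking $g$ to be a unit shows that the inequality $\ge$ in (P) always holds.

Suppose that $\theta$ is an isomorphism. Write $a\otimes1=\theta^*\bigl(\bigvee_i x_i\otimes y_i\bigr)$. Then $[x_i\wedge y_i,x_i\wedge y_i]\le a$ for each $i$. Pulling back along $\xi\mapsto(u(p\xi),\xi)$ gives $\varepsilon(a)1=\bigvee_ix_i\wedge y_i$. So (P) holds.

Now assume (P). We first prove:

> $(*)$ If $g\vDash a$ and $g\zeta$ is defined, then locally there are opens $x,z$ with $g\zeta\vDash x$, $\zeta\vDash z$ and $[x,z]\le a$.

Since $(g,u(rg))\vDash\Delta a$, locally there are $a',e\in Q$ with $g\vDash a'$, $u(rg)\vDash e$ and $a'e\le a$. By (P), locally $\zeta\vDash z$ for some $z$ with $[z,z]\le e$. Put $x=a'z$.

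Suppose $\eta\vDash z$ and $h\eta\vDash x$. Then locally $h\eta=h'\eta'$ with $h'\vDash a'$ and $\eta'\vDash z$. Hence $h'^{-1}h\vDash e$, and so $h\vDash a$. This proves $(*)$.

By $(*)$, $a\otimes1$ is a join of elements $\theta^*(x\otimes z)$. Also $1\otimes y=\theta^*(1\otimes y)$. So $\theta^*$ is surjective.

Let $G$ act on the first coordinates of $E$ and of $G_1\times_{G_0}X$. Then $\theta$ is equivariant, so $\theta^*$ is a homomorphism of firm modules. We claim that
$$\theta^*w=\theta^*w'\ \Longrightarrow\ aw=aw'\quad\text{for all }a\in Q.\tag{6.1}$$

We argue locally. A point of $aw$ has the form $(g\zeta,\eta)$ with $g\vDash a$ and $(\zeta,\eta)\vDash w$. Choose $x,z$ by $(*)$. After shrinking $z$, there is $y$ with $\eta\vDash y$ and $z\otimes y\le w$.

Since $\kappa\eta=\kappa\zeta$, Lemma 2.1 gives $\eta\vDash1_Qz$. So there is $h$ with $h\eta\vDash z$. Then $(h,\eta)\vDash\theta^*w=\theta^*w'$, that is, $(h\eta,\eta)\vDash w'$. Choose $z'\le z$ and $y'$ with $h\eta\vDash z'$, $\eta\vDash y'$ and $z'\otimes y'\le w'$.

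Since $\kappa(g\zeta)=\kappa(h\eta)$, we have $g\zeta\vDash1_Qz'$. So $g\zeta=g'\zeta'$ with $\zeta'\vDash z'$. Now $g'\vDash a$ because $[x,z]\le a$, and $(\zeta',\eta)\vDash w'$. Hence $(g\zeta,\eta)\vDash aw'$. By symmetry, (6.1) follows.

By (6.1) and the surjectivity of $\theta^*$, the rule $(a,\theta^*w)\mapsto aw$ is well defined. It preserves joins in each variable and is $Q$-balanced. Since $Q\otimes_BX$ is firm, it induces a join-preserving map $\sigma:Q\otimes_BX\to E$ with $\sigma\theta^*(aw)=aw$. The elements $aw$ generate $E$, so $\sigma\theta^*=\mathrm{id}$. Thus $\theta^*$ is bijective. ∎

## 7. Morita equivalence

A $G$-$H$-bilocale is *biprincipal* if $q$ is a principal $G$-bundle and $p$ is a principal $H$-bundle.

The main point of this section is that an invertible firm bimodule is automatically a frame. When $R$ has a unit, such a bimodule is a retract of a free $Q$-module, and one can argue as in §4. Without units we use an approximation relation.

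In a firm left $Q$-module, write $x'\prec x$ if there is a *witness* $e\in Q$ with $\varepsilon(e)x'=x'$ and $ex'\le x$. Write $\prec_r$ for the mirror relation in firm right $R$-modules.

**Lemma 7.1.**

1. *If $e$ witnesses $x'\prec x$, then $x'\le ex'\le x$.*
2. *Every $x$ is the join of the elements $x'\prec x$.*
3. *Homomorphisms of firm modules preserve $\prec$, and $x'\prec x\le y$ implies $x'\prec y$. In particular, $f\prec e$ in $Q$ implies $fx\prec ex$.*

*Proof.* Part 1 follows from (3.2), and part 3 from the $B$-linearity of homomorphisms. For part 2, the counit law and (3.2) give $x=\bigvee\{\varepsilon(e)y:ey\le x\}$. If $ey\le x$, then $e$ witnesses $\varepsilon(e)y\prec x$. ∎

Let $P,P'$ be as in Theorem 5(b). Firm bimodules form a bicategory, and any equivalence in a bicategory can be made an adjoint equivalence. So we may choose the two isomorphisms, written $x\otimes t\mapsto xt\in Q$ and $t\otimes x\mapsto tx\in R$, such that
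$$(xt)s=x(ts),\qquad(tx)t'=t(xt')\qquad(x,s\in P,\ t,t'\in P').\tag{7.1}$$
Every element of $Q$ is a join of elements $st$, and every element of $R$ is a join of elements $ts$.

**Proposition 7.2.** *$P$ and $P'$ are bilocales.*

*Proof.* By symmetry it suffices to treat $P$. As in §5, the $B$-action on $P$ commutes with the $R$-action, and the $C$-action commutes with the $Q$-action.

**Step 1: approximate distributivity.** If $w\le\bigvee_jx_j$ in $P$, then for all $a\in Q$ and $c\in R$,
$$aw\le\bigvee_j(aw\wedge ax_j),\qquad wc\le\bigvee_j(wc\wedge x_jc).\tag{7.2}$$
Indeed, let $ts\le c$. Since $Q$ is a frame, $wt=\bigvee_j(wt\wedge x_jt)$. By (7.1),
$$w(ts)=\bigvee_j(wt\wedge x_jt)s\le\bigvee_j(wc\wedge x_jc).$$
Taking the join over all $ts\le c$ gives the second inequality. The first is proved symmetrically, using that $R$ is a frame.

**Step 2: the anchor conditions.** Let $b\in B$ and $w\le b1_P$. For $t\in P'$ we have $wt\le b(1_Pt)\le d^*b$, so $wt=b(wt)=(bw)t$. By (7.1), it follows that $wc=b(wc)$ for every $c\in R$.

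Now let $z\le b1_P$, and let $c$ witness $w\prec_rz$. Then $w\le wc=b(wc)\le bz$. By Lemma 7.1(2), $z=bz$.

Applying this to $z=b1_P\wedge x$ gives $b1_P\wedge x\le bx$, and the reverse inequality is clear. So (A′) holds. Its mirror image holds by symmetry.

**Step 3: two estimates.** Fix $y\in P$. For $a'\prec a$ in $Q$ and any family $(z_j)$ in $P$, we claim that
$$y\wedge a'\bigvee_jz_j\ \le\ \bigvee\{y\wedge a''z_j:\ a''\prec a,\ \text{all } j\}.\tag{7.3}$$

Let $v$ be the left side, and let $e$ witness $a'\prec a$. Take $w\prec v$, with witness $e'$. For $f\prec e$ put $k=f\wedge e'$. Then $\varepsilon(k)w=\varepsilon(f)w$ and $kw\le e'w\le y$. By (3.2) and (7.2),
$$\varepsilon(f)w\le kw\le\bigvee_j(kw\wedge ka'z_j)\le\bigvee_j\bigl(y\wedge(fa')z_j\bigr).$$
Here $fa'\prec ea'\le a$. Taking the join over all $f\prec e$ shows that $\varepsilon(e)w$ lies below the right side of (7.3).

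Since $a'=\varepsilon(e)a'$, we have $w\le\varepsilon(e)1_P$. So $\varepsilon(e)w=w$ by Step 2. Taking the join over all $w\prec v$ proves (7.3).

Similarly, for $z'\prec_rz$ in $P$ and any family $(a_j)$ in $Q$,
$$y\wedge\Bigl(\bigvee_ja_j\Bigr)z'\ \le\ \bigvee\{y\wedge a_jz'':\ z''\prec_rz,\ \text{all } j\}.\tag{7.4}$$

To see this, let $v$ be the left side. Let $e,e'\in R$ witness $z'\prec_rz$ and $w\prec_rv$. For $f\prec_re$ and $k=f\wedge e'$ we get
$$w\varepsilon(f)\le wk\le\bigvee_j(wk\wedge a_jz'k)\le\bigvee_j\bigl(y\wedge a_j(z'f)\bigr),$$
with $z'f\prec_rz$. Also $w\varepsilon(e)=w$ by Step 2. Taking joins over $f$ and then over $w$ proves (7.4).

**Step 4: distributivity.** Define $\beta:Q\times P\to P$ by
$$\beta(a,z)=\bigvee\{y\wedge a'z':\ a'\prec a,\ z'\prec_rz\}.$$
It is monotone in each variable.

Let $z=\bigvee_ix_i$, and let $(z_j)$ list all elements that are $\prec_r$ some $x_i$. Then $\bigvee_jz_j=z$. For $a'\prec a$ and $z'\prec_rz$, estimate (7.3) gives
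$$y\wedge a'z'\le y\wedge a'\bigvee_jz_j\le\bigvee_i\beta(a,x_i).$$
So $\beta$ preserves joins in its second variable. In the same way, (7.4) shows that it preserves joins in its first variable.

Next, $\beta(ab,z)=\beta(a,bz)$ for $b\in B$, by the following two observations.

* If $a'\prec ab$ and $z'\prec_rz$, then $a'=a'b$. So $a'z'=a'(bz')$, with $a'\prec a$ and $bz'\prec_rbz$.
* If $a'\prec a$ and $z'\prec_rbz$, then $z'=bz'$ by Step 2. So $a'z'=(a'b)z'$, with $a'b\prec ab$ and $z'\prec_rz$.

Thus $\beta$ induces a join-preserving map $Q\otimes_BP\to P$. Composing it with $\delta$ and using (3.2), we see that
$$\pi(x)=\bigvee\{\beta(a,z):az\le x\}$$
preserves joins.

Since $\beta(a,z)\le y\wedge az$, we have $\pi(x)\le y\wedge x$. If $az\le y$, then $\beta(a,z)=az$ by Lemma 7.1(2). Therefore
$$\pi(x)\ge\bigvee\{az:az\le y\wedge x\}=y\wedge x.$$
So $x\mapsto y\wedge x$ preserves joins, and $P$ is a frame. ∎

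**Proposition 7.3.** *The bilocale $P$ is biprincipal.*

*Proof.* By Proposition 7.2 and §5, the two pairings are the direct images of open surjections
$$P\times_{H_0}P'\to G_1,\quad(\xi,\eta)\mapsto\xi\eta,\qquad\qquad P'\times_{G_0}P\to H_1,\quad(\eta,\xi)\mapsto\eta\xi,$$
each equivariant on both sides. By (7.1), the open maps $(\xi\eta)\xi'$ and $\xi(\eta\xi')$ have the same direct image, so they are equal.

We show that every point $\xi$ of $P$ locally has an inverse. Locally $u(q\xi)=\eta_0\xi_0$ for some $\eta_0,\xi_0$, and then $\xi\eta_0$ is defined. Put $\eta=\eta_0(\xi\eta_0)^{-1}$, so that $\xi\eta=u(p\xi)$. Then
$$(\eta\xi)(\eta\xi)=\eta(\xi(\eta\xi))=\eta((\xi\eta)\xi)=\eta\xi.$$
An idempotent arrow in a groupoid is a unit, so $\eta\xi=u(q\xi)$.

The map $(g,\xi)\mapsto(g\xi,\xi)$ into $P\times_{H_0}P$ is a monomorphism, since locally $g=(g\xi)\eta$. Every point $(\xi',\xi)$ locally factors through it, since $\xi'=(\xi'\eta)\xi$. By rule 5 it is an isomorphism.

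The projection $\pi_1:P\times_{H_0}P'\to P$ is an epimorphism, because every point lifts locally. The composite $p\pi_1$ is the map $(\xi,\eta)\mapsto d(\xi\eta)$, which is an open surjection. Since $\pi_1^*$ is an order embedding, $(p\pi_1)_!\pi_1^*$ is left adjoint to $p^*$. It inherits the Frobenius law from $(p\pi_1)_!$. So $p$ is an open surjection.

The arguments for the $H$-action and for $q$ are symmetric. ∎

**Proof of Theorem 5.** Propositions 7.2 and 7.3 prove (b)⇒(a) and the final assertion. For (b)⇒(c), use the functors $P\otimes_R-$ and $P'\otimes_Q-$.

*(a)⇒(b).* Let $X$ be biprincipal. Let $\bar X$ be $X$ with the $H$-$G$-action $h\cdot\xi\cdot g=g^{-1}\xi h^{-1}$. Define $\tau:X\times_{H_0}\bar X\to G_1$ by $\tau(\xi,\xi')\xi'=\xi$.

This map is $H$-invariant and $G$-equivariant on both sides. It is isomorphic to the projection $G_1\times_{G_0}X\to G_1$, so it is an open surjection. If $\tau(\xi,\xi')=\tau(\eta,\eta')$, then $p\xi'=p\eta'$. So $\eta'=\xi'h$ for some $h$, and then $\eta=\xi h$.

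By (L3), $\tau$ induces an isomorphism $X\otimes_H\bar X\cong G_1$. Symmetrically $\bar X\otimes_GX\cong H_1$. Now apply Theorem 3.

*(c)⇒(b).* Let $F$ be an equivalence from firm $R$-modules to firm $Q$-modules. Both categories have a zero object, and in both the canonical map from any coproduct to the corresponding product is invertible. The join of a family $\varphi_i:M\to N$ is the diagonal $M\to M^I$ followed by the cotuple of the $\varphi_i$. So $F$ preserves joins of morphisms.

Hence $P=F(R)$ is a $Q$-$R$-bimodule, with $R$ acting through the images of its right multiplications. For firm $N,N'$ there are natural bijections
$$\begin{aligned}
\operatorname{Hom}_Q(P\otimes_RN,FN')&\cong\operatorname{Hom}_R(N,\operatorname{Hom}_Q(P,FN'))\\
&\cong\operatorname{Hom}_R(N,\operatorname{Hom}_R(R,N'))\\
&\cong\operatorname{Hom}_R(R\otimes_RN,N')\\
&\cong\operatorname{Hom}_Q(FN,FN').
\end{aligned}$$
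The module $P\otimes_RN$ is firm over $Q$, and $F$ is an equivalence. By Yoneda's lemma, $F\cong P\otimes_R-$. Naturality at $N=R$ gives a bimodule isomorphism $P\cong P\otimes_RR$, so $P$ is also firm on the right.

A quasi-inverse $F'$ likewise gives a firm bimodule $P'=F'(Q)$. By naturality, $P\otimes_RP'\cong FF'(Q)\cong Q$ as bimodules. Similarly $P'\otimes_QP\cong R$. ∎

**Corollary 7.4.** *Two Grothendieck toposes are equivalent if and only if their categories of internal sup-lattices are equivalent as ordinary categories.*

*Proof.* Only the "if" direction needs proof. We use three results of [JT, Chapters II, VI and VIII].

* Every Grothendieck topos $\mathcal E$ admits an open surjection $\mathrm{Sh}(G_0)\to\mathcal E$, and is the topos of $G$-sheaves for the open groupoid with $\mathrm{Sh}(G_1)=\mathrm{Sh}(G_0)\times_{\mathcal E}\mathrm{Sh}(G_0)$.
* This surjection is of effective descent for sup-lattices.
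* Sup-lattices in the topos of sheaves on a locale are modules over its frame, and base change is extension of scalars.

By the extension–restriction adjunction, a descent datum on a $B$-module is the same as a comodule structure. (Invertibility of the datum follows from the unit and cocycle laws, because $G$ is a groupoid.) By Proposition 3.1, the category of sup-lattices in $\mathcal E$ is therefore equivalent to the category of firm $\mathcal O(G)$-modules.

If two toposes have equivalent categories of sup-lattices, Theorem 5 shows that their groupoids are Morita equivalent. Morita equivalent open groupoids have equivalent toposes of sheaves [M]. ∎

## References

* **[BG]** G. Böhm, J. Gómez-Torrecillas, *Firm Frobenius monads and firm Frobenius algebras*, arXiv:1304.6541.
* **[BKW]** T. Brzeziński, L. Kadison, R. Wisbauer, *On coseparable and biseparable corings*, arXiv:math/0208122.
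* **[BöV]** G. Böhm, J. Vercruysse, *Morita theory of comodules over corings*, arXiv:0710.1017.
* **[BV]** F. Borceux, E. M. Vitale, *A Morita theorem in topology*, Rend. Circ. Mat. Palermo (2) Suppl. 29 (1992), 353–362.
* **[DS]** E. J. Dubuc, M. Szyld, *Tannaka theory for topos*, arXiv:1510.01775.
* **[IKPR]** J. Isbell, I. Kříž, A. Pultr, J. Rosický, *Remarks on localic groups*, Lecture Notes in Math. 1348, Springer, 1988, 154–172.
* **[J]** P. T. Johnstone, *A constructive closed subgroup theorem for localic groups and groupoids*, Cahiers Topologie Géom. Différentielle Catég. 30 (1989), 3–23.
* **[JT]** A. Joyal, M. Tierney, *An extension of the Galois theory of Grothendieck*, Mem. Amer. Math. Soc. 51 (1984), no. 309.
* **[M]** I. Moerdijk, *The classifying topos of a continuous groupoid. I*, Trans. Amer. Math. Soc. 310 (1988), 629–668.
* **[PR]** M. C. Protin, P. Resende, *Quantales of open groupoids*, J. Noncommut. Geom. 6 (2012), 199–247.
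* **[Q]** J. P. Quijano, *Principal bundles of open groupoids*, arXiv:1810.01023.
* **[QR]** J. P. Quijano, P. Resende, *Actions of étale-covered groupoids*, J. Algebra 566 (2021), 222–258; arXiv:2002.02294.
* **[QR2]** J. P. Quijano, P. Resende, *Functoriality of groupoid quantales. II*, arXiv:1803.01075.
* **[R12]** P. Resende, *Groupoid sheaves as quantale sheaves*, J. Pure Appl. Algebra 216 (2012), 41–70.
* **[R15]** P. Resende, *Functoriality of groupoid quantales. I*, J. Pure Appl. Algebra 219 (2015), 3089–3109.
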